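\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\DD{{\mathbb D}}
\newcommand\BB{{\mathbb B_2}}
\newcommand\Sph{{\mathbb S_2}}
\newcommand\ZZ{{\mathcal Z}}

\begin{document}
\title[Cyclic polynomials in the ball]{A short proof of the characterization of cyclic polynomials in the unit ball of $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kosi\'nski and Vavitsas describing the cyclic polynomials in Dirichlet-type spaces of the two-dimensional ball.
\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet-type spaces $D_\alpha$ of the unit ball of $\CC^2$ form a scale of Hilbert spaces that passes through the Bergman, Hardy, Drury--Arveson and Dirichlet spaces. For background on function theory in the ball we refer to \cite{Rudin}.

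Kosi\'nski and Vavitsas \cite{KV} determined the cyclic polynomials of these spaces. This answered a question of Sola \cite{Sola} and followed work on the bidisk \cite{BKKLSS,KKRS}. The hard part of their theorem is that every polynomial $p$ without zeros in the ball is cyclic in $D_{3/2}$. They obtain it by bounding $p(x)/p(rx)$ as $r\to1^-$, using Puiseux expansions, estimates of all second derivatives, an integral form of the norm and the Forelli--Rudin estimates. Another proof is contained in the recent work of Sampat \cite{Sampat}, which treats all products of balls. It combines a parametrization of the boundary zeros, polar derivatives, a modified \L ojasiewicz inequality, a kernel construction and an induction on the degree. The range $\alpha\le1$ was also treated by Aleman, Perfekt, Richter, Sundberg and Sunkes \cite{APRSS1,APRSS2}. In \cite[Section 6]{APRSS2} they factor $p$ on each complex line through the origin and use a bound that is the same for all lines.

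We keep the radial dilations of \cite{KKRS,KV} and the slices of \cite{APRSS2}, and add two observations. First, a comparison of Taylor coefficients reduces cyclicity to showing that few lines carry a zero of $p$ close to the sphere. Second, by the argument principle, the lines carrying a zero of norm at most $1+t$ lie within $O(\sqrt t)$ of a real algebraic hypersurface of bounded degree. They therefore have measure $O(\sqrt t)$, and this square root accounts for the index $3/2$. No local study of the zero set is needed, and the norm is used only through its defining series. The other parts of the theorem follow known lines. For them we quote two textbook facts of real algebraic geometry, stated where they are used.

\subsection{The spaces}
For $x=(z,w)\in\CC^2$ let $|x|$ be the Euclidean norm, and let $\langle\cdot,\cdot\rangle$ be the Hermitian product. We write $\BB=\{|x|<1\}$ and $\Sph=\{|x|=1\}$, and $\sigma$ is the normalized surface measure on $\Sph$. For $\alpha\in\RR$, the space $D_\alpha$ consists of the holomorphic functions $f=\sum f_{j,l}z^jw^l$ on $\BB$ for which
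\[
\|f\|_\alpha^2=\sum_{j,l\ge0}(2+j+l)^\alpha\frac{j!\,l!}{(1+j+l)!}|f_{j,l}|^2
\]
is finite. Monomials are orthogonal in $L^2(\sigma)$, and $\int|z^jw^l|^2d\sigma=j!\,l!/(1+j+l)!$. Hence, if $f^{[k]}$ is the homogeneous part of $f$ of degree $k$, then
\begin{equation}\label{norm}
\|f\|_\alpha^2=\sum_{k\ge0}(k+2)^\alpha\int_{\Sph}|f^{[k]}|^2\,d\sigma .
\end{equation}
The following facts are immediate. Polynomials are dense in $D_\alpha$ and act on it as bounded multipliers. Point evaluations in $\BB$ are bounded, so a bounded sequence that converges pointwise converges weakly. Bounded holomorphic functions lie in $D_0$, and functions holomorphic near $\overline{\mathbb B}_2$ lie in every $D_\alpha$. Finally, $\|f\|_2=\|2f+Rf\|_0$, where $Rf=z\partial_zf+w\partial_wf$.

\subsection{Cyclic vectors}
For a polynomial $p$, let $[p]$ be the closure in $D_\alpha$ of its polynomial multiples. We call $p$ \emph{cyclic} if $[p]=D_\alpha$, or equivalently if $1\in[p]$. Cyclicity in $D_\alpha$ implies cyclicity in $D_\beta$ for $\beta\le\alpha$. By the density of polynomials,
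\begin{equation}\label{multiple}
pg\in[p]\quad\text{for every }g\in D_\alpha .
\end{equation}
We write $\ZZ(p)$ for the zero set of $p$ in $\CC^2$, and call the points of $\ZZ(p)\cap\Sph$ \emph{boundary zeros}.

\subsection{Main result}
The statement below is the main theorem of \cite{KV}. It is formulated there for irreducible polynomials, but our proof does not use irreducibility.

\begin{theorem}\label{main}
Suppose that $p\in\CC[z,w]$ has no zeros in $\BB$.
\begin{enumerate}
\item For $\alpha\le3/2$, the polynomial $p$ is cyclic in $D_\alpha$.
\item For $3/2<\alpha\le2$, it is cyclic in $D_\alpha$ exactly when it has at most finitely many boundary zeros.
\item For $\alpha>2$, it is cyclic in $D_\alpha$ exactly when it has no boundary zeros.
\end{enumerate}
\end{theorem}

If there are no boundary zeros, then $1/p$ is holomorphic near $\overline{\mathbb B}_2$, and \eqref{multiple} shows that $p$ is cyclic for all $\alpha$. The remaining assertions are Theorems~\ref{finite}, \ref{threehalves} and~\ref{noncyclic}. From now on $p$ has degree $n\ge1$, has no zeros in $\BB$, and is normalized by $p(0)=1$.

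\section{The zeros of a polynomial on lines through the origin}

For $x\in\CC^2$ let $a_1(x),\dots,a_n(x)$ be the roots, in any order, of the polynomial $X^n+p^{[1]}(x)X^{n-1}+\dots+p^{[n]}(x)$. Then
\[
p(\lambda x)=\prod_{j=1}^n\bigl(1-a_j(x)\lambda\bigr),\qquad\lambda\in\CC .
\]
Put
\[
b(x)=\max_j|a_j(x)|.
\]
This is a continuous function. Replacing $x$ by $cx$ multiplies the roots by $c$. If $a_j(x)\ne0$, then $x/a_j(x)$ is a zero of $p$, so $b(x)\le|x|$.

Both of our cyclicity results come from the next lemma. As usual, $p_r(x)=p(rx)$ for $0<r<1$.

\begin{lemma}\label{criterion}
If there is a constant $A$ such that
\[
\int_{\Sph}b^{2k}\,d\sigma\le Ak^{1-\alpha}\quad\text{for all }k\ge1,
\]
then $\sup_{0<r<1}\|p/p_r\|_\alpha<\infty$ and $p$ is cyclic in $D_\alpha$.
\end{lemma}

\begin{proof}
Fix $r$, and let $F=p/p_r$ and $\phi(\lambda)=(1-r)\lambda/(1-r\lambda)$. For $\zeta\in\Sph$ and $\lambda$ in the unit disk $\DD$,
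\[
F(\lambda\zeta)=\prod_{j=1}^n\frac{1-a_j(\zeta)\lambda}{1-ra_j(\zeta)\lambda}
=\prod_{j=1}^n\bigl(1-\phi(a_j(\zeta)\lambda)\bigr).
\]
Write $(1+\phi(\lambda))^n=\sum_kc_k\lambda^k$. The Taylor coefficients of $\phi$ are non-negative, so expanding the last product gives
\[
|F^{[k]}(\zeta)|\le c_k\,b(\zeta)^k .
\]
By \eqref{norm} and the hypothesis,
\[
\|F\|_\alpha^2\le2^\alpha+3^{|\alpha|}A\sum_{k\ge1}kc_k^2 .
\]
The sum on the right is the Dirichlet integral of $(1+\phi)^n$. Since $\phi$ maps $\DD$ injectively into itself, we have $|1+\phi|\le2$ and $\int_\DD|\phi'|^2\le\pi$, the integral being with respect to area. Thus
\[
\sum_{k\ge1}kc_k^2=\frac1\pi\int_\DD\bigl|n(1+\phi)^{n-1}\phi'\bigr|^2\le n^24^{n-1},
\]
which does not depend on $r$.

The function $1/p_r$ is holomorphic near $\overline{\mathbb B}_2$, so $p/p_r\in[p]$ by \eqref{multiple}. As $r\to1^-$, these functions stay bounded in norm and tend to $1$ pointwise, hence weakly. A closed subspace is weakly closed, so $1\in[p]$.
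\end{proof}

\section{Finitely many boundary zeros}

\begin{theorem}\label{finite}
If $p$ has finitely many boundary zeros, then it is cyclic in $D_2$.
\end{theorem}

As in \cite{BKKLSS,KV}, we divide a product of linear factors by $p$. This relies on the inequality of \L ojasiewicz \cite[Corollary 2.6.7]{BCR}: \emph{if $f$ and $g$ are continuous semi-algebraic functions on a compact semi-algebraic set, and $g$ vanishes wherever $f$ does, then $|g|^N\le C|f|$ on that set for some integer $N\ge1$ and some $C>0$.}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $\eta_1,\dots,\eta_m$ be the boundary zeros, where we may assume $m\ge1$, and put $s(x)=\prod_{i=1}^m(1-\langle x,\eta_i\rangle)$. The inequality of \L ojasiewicz gives $|s|^N\le C|p|$ on $\overline{\mathbb B}_2$. Consequently both $g=s^{2N}/p$ and
\[
Rg=\frac{2Ns^{2N-1}Rs}{p}-\frac{s^{2N}Rp}{p^2}
\]
are bounded in $\BB$. Hence $g\in D_2$, and $s^{2N}=pg\in[p]$.

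It remains to see that $s^{2N}$ is cyclic in $D_2$. The function $b$ attached to this polynomial is $\max_i|\langle x,\eta_i\rangle|$. By unitary invariance of $\sigma$,
\[
\int_{\Sph}\max_i|\langle\zeta,\eta_i\rangle|^{2k}\,d\sigma(\zeta)\le m\int_{\Sph}|z|^{2k}\,d\sigma=\frac m{k+1},
\]
so Lemma~\ref{criterion} applies with $\alpha=2$.
\end{proof}

\section{Cyclicity for arbitrary boundary zeros}

\begin{theorem}\label{threehalves}
Every polynomial without zeros in $\BB$ is cyclic in $D_{3/2}$.
\end{theorem}

By Lemma~\ref{criterion}, we have to show that $b$ is seldom close to $1$ on $\Sph$. We need two lemmas. The first is a form of the maximum principle on $\ZZ(p)$.

\begin{lemma}\label{cap}
If $p(x)=0$ and $|x|\le\rho$, then $p$ has a zero $y$ with $|y|=\rho$ and $|y-x|^2\le\rho^2-|x|^2$.
\end{lemma}

\begin{proof}
After a unitary change of variables, $x=(t_0,0)$ with $t_0=|x|$. For $t_0\le t\le\rho$ consider the polynomial
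\[
h_t(\lambda)=p\bigl(t,\lambda\sqrt{\rho^2-t^2}\bigr).
\]
Suppose that no $h_t$ vanishes on the unit circle. By the argument principle, the number of zeros of $h_t$ in $\DD$ is then independent of $t$. This is impossible, because $h_{t_0}(0)=0$ while $h_\rho$ is a non-zero constant. So $p$ vanishes at a point $y=(t,w)$ with $|y|=\rho$ and $t\ge t_0$, and $|y-x|^2=\rho^2-2tt_0+t_0^2\le\rho^2-t_0^2$.
\end{proof}

The second lemma is a special case of a theorem of Wongkew \cite{Wongkew}. We include a direct proof, by the familiar device of comparing successive derivatives.

\begin{lemma}\label{tube}
Let $Q\not\equiv0$ be a polynomial on $\RR^4$ of degree at most $d$, and let $\epsilon>0$. The points of $[-1,1]^4$ at distance at most $\epsilon$ from $\{Q=0\}$ form a set of volume at most $C\epsilon$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $Q(x+h)=0$ with $|h|\le\epsilon$. We claim that
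\begin{equation}\label{jump}
4\epsilon\,|\partial_iP(x)|>|P(x)|
\end{equation}
for some $i$ and some derivative $P=\partial^\beta Q$ with $0\le|\beta|<d$. If not, then $|\partial^\beta Q(x)|\le(4\epsilon)^{-|\beta|}|Q(x)|$ for all $\beta$. In particular $Q(x)\ne0$, since $Q\not\equiv0$. As $\sum_i|h_i|\le2\epsilon$, Taylor's formula gives the contradiction
\[
|Q(x)|=|Q(x+h)-Q(x)|\le(e^{1/2}-1)|Q(x)|<|Q(x)|.
\]

Now fix $P$ and $i$, and restrict $P$ to a line parallel to the $i$th axis. If the restriction is constant, then \eqref{jump} holds nowhere on the line. Otherwise it has at most $d$ complex roots $\xi_j$, and $\partial_iP/P=\sum_j(x_i-\xi_j)^{-1}$. So \eqref{jump} forces $x_i$ to lie within $4d\epsilon$ of a root, which confines it to a set of length at most $8d^2\epsilon$. Apply Fubini's theorem and sum over the pairs $(\beta,i)$, whose number depends only on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threehalves}]
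We show that for all but finitely many $u\in(0,1)$,
\begin{equation}\label{level}
\sigma\{\zeta\in\Sph:b(\zeta)\ge u\}\le C\sqrt{1-u},
\end{equation}
where $C$ depends only on $n$. We may assume $u\ge1/2$. Put $\rho=1/u$ and
\[
Q_\rho(x)=\prod_{i,j=1}^n\Bigl(|x|^2-\rho^2a_i(x)\overline{a_j(x)}\Bigr).
\]
The product is symmetric in the $a_i(x)$ and, separately, in their conjugates. It is therefore a polynomial in $|x|^2$, the $p^{[k]}(x)$ and their conjugates, and so a polynomial on $\CC^2=\RR^4$. It has three properties.
\begin{enumerate}
\item[(a)] $Q_\rho(cx)=|c|^{2n^2}Q_\rho(x)$ for $c\in\CC$. In particular, its degree is at most $2n^2$.
\item[(b)] $Q_\rho(y)=0$ if $p(y)=0$ and $|y|=\rho$, because then some $a_j(y)$ equals $1$.
\item[(c)] $Q_\rho\not\equiv0$ for all but finitely many $\rho$, because $Q_\rho(1,0)$ is a polynomial in $\rho$ with constant term $1$.
\end{enumerate}

Take $\rho$ with $Q_\rho\not\equiv0$, and consider the cone
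\[
K=\{x\in\BB\setminus\{0\}:b(x)\ge u|x|\}.
\]
Given $x\in K$, choose a root $a=a_j(x)$ with $|a|=b(x)$. Then $x/a$ is a zero of $p$ with $1\le|x/a|\le\rho$. Lemma~\ref{cap} provides a zero $y$ of $p$ with $|y|=\rho$ and $|y-x/a|^2\le\rho^2-1$. By (a) and (b) we have $Q_\rho(ay)=0$. Moreover, since $|a|\le1$,
\[
|ay-x|^2\le\rho^2-1\le8(1-u).
\]
Thus all of $K$ lies within $\sqrt{8(1-u)}$ of $\{Q_\rho=0\}$. The volume of $K$ is the volume of $\BB$ times the left-hand side of \eqref{level}, so Lemma~\ref{tube} proves \eqref{level}.

Finally, $2ku^{2k-1}du$ is a probability measure on $(0,1)$. By \eqref{level} and the Cauchy--Schwarz inequality,
\begin{align*}
\int_{\Sph}b^{2k}\,d\sigma&=\int_0^12ku^{2k-1}\sigma\{b\ge u\}\,du\\
&\le C\Bigl(\int_0^12ku^{2k-1}(1-u)\,du\Bigr)^{1/2}=\frac C{\sqrt{2k+1}} .
\end{align*}
This is the hypothesis of Lemma~\ref{criterion} for $\alpha=3/2$.
\end{proof}

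\section{Non-cyclicity}

\begin{theorem}\label{noncyclic}
The polynomial $p$ is not cyclic in $D_\alpha$ in each of the following cases:
\begin{enumerate}
\item $\alpha>2$ and $p$ has a boundary zero;
\item $\alpha>3/2$ and $p$ has infinitely many boundary zeros.
\end{enumerate}
\end{theorem}

We use the classical energy argument, see \cite{BS} for the disk and \cite{Sola,KV,VZ} for the ball. For polynomials it needs neither capacities nor boundary limits; compare also \cite{Sampat}. The geometric input is \cite[Proposition 2.9.10]{BCR}: \emph{a semi-algebraic subset of $\RR^N$ is a finite union of smooth submanifolds.} In particular, an infinite semi-algebraic set contains a smooth arc.

\begin{proof}[Proof of Theorem~\ref{noncyclic}]
Let $\mu$ be a probability measure on $\ZZ(p)\cap\Sph$, and put
\[
m_k=\iint\langle\zeta,\eta\rangle^k\,d\mu(\zeta)\,d\mu(\eta).
\]
The monomials $e_{k,j}=\bigl((k+1)\binom kj\bigr)^{1/2}z^jw^{k-j}$, $0\le j\le k$, are orthonormal in $L^2(\sigma)$. The binomial theorem gives
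\[
\sum_{j=0}^k\Bigl|\int e_{k,j}\,d\mu\Bigr|^2=(k+1)m_k .
\]
So $m_k\ge0$, and by \eqref{norm} and the Cauchy--Schwarz inequality every polynomial $f$ satisfies
\[
\Bigl|\int f\,d\mu\Bigr|^2\le M\|f\|_\alpha^2,\qquad M:=\sum_{k\ge0}(k+1)^{1-\alpha}m_k .
\]
If $f=1-qp$ with $q$ a polynomial, then the left-hand side equals $1$. Hence $p$ is not cyclic as soon as $M<\infty$ for some $\mu$.

In case (1) take a point mass. Then $m_k=1$, and $M<\infty$ because $\alpha>2$.

In case (2) it is enough to consider $3/2<\alpha<2$. The set $\ZZ(p)\cap\Sph$ is semi-algebraic and infinite, so it contains a smooth arc. A short piece of this arc has a parametrization $\gamma$ on $[0,1]$ with $|\gamma(t)-\gamma(t')|\ge c|t-t'|$ for some $c>0$. Let $\mu$ be the image of Lebesgue measure under $\gamma$. For $\zeta,\eta\in\Sph$ and $1/2\le r<1$,
\[
|1-r\langle\zeta,\eta\rangle|\ge r\bigl(1-\operatorname{Re}\langle\zeta,\eta\rangle\bigr)\ge\tfrac14|\zeta-\eta|^2 .
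\]
The coefficients of $(1-\lambda)^{\alpha-2}=\sum_kB_k\lambda^k$ are positive and comparable to $(k+1)^{1-\alpha}$, and
\begin{align*}
\sum_{k\ge0}B_kr^km_k&=\iint(1-r\langle\zeta,\eta\rangle)^{\alpha-2}\,d\mu(\zeta)\,d\mu(\eta)\\
&\le(c^2/4)^{\alpha-2}\int_0^1\!\!\int_0^1|t-t'|^{2\alpha-4}\,dt\,dt' .
\end{align*}
The last integral is finite since $\alpha>3/2$. Letting $r\to1^-$ we obtain $M<\infty$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The proof of Theorem~\ref{threehalves} bounds $\|p/p_r\|_{3/2}$ by a constant that depends only on the degree of $p$. The exponent in \eqref{level} cannot be improved: for $p=1-2zw$ the left-hand side equals $\sqrt{1-u^4}$. In higher dimensions the sharp index requires more than a hypersurface estimate, and we do not recover the general theorem of \cite{Sampat}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{APRSS1} A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg, and J. Sunkes, Cyclicity in the Drury--Arveson space and other weighted Besov spaces, Trans. Amer. Math. Soc. \textbf{377} (2024), 1273--1298.
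\bibitem{APRSS2} A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg, and J. Sunkes, Cyclicity and iterated logarithms in the Drury--Arveson space, arXiv:2301.10091.
\bibitem{BKKLSS} C. B\'en\'eteau, G. Knese, \L. Kosi\'nski, C. Liaw, D. Seco, and A. Sola, Cyclic polynomials in two variables, Trans. Amer. Math. Soc. \textbf{368} (2016), 8737--8754.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, Real algebraic geometry, Ergebnisse der Mathematik und ihrer Grenzgebiete (3) \textbf{36}, Springer, Berlin, 1998.
\bibitem{BS} L. Brown and A. L. Shields, Cyclic vectors in the Dirichlet space, Trans. Amer. Math. Soc. \textbf{285} (1984), 269--303.
\bibitem{KKRS} G. Knese, \L. Kosi\'nski, T. J. Ransford, and A. A. Sola, Cyclic polynomials in anisotropic Dirichlet spaces, J. Anal. Math. \textbf{138} (2019), 23--47.
\bibitem{KV} \L. Kosi\'nski and D. Vavitsas, Cyclic polynomials in Dirichlet-type spaces in the unit ball of $\CC^2$, Constr. Approx. (2023); arXiv:2212.12013.
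\bibitem{Rudin} W. Rudin, Function theory in the unit ball of $\CC^n$, Grundlehren der mathematischen Wissenschaften \textbf{241}, Springer, New York, 1980.
\bibitem{Sampat} J. Sampat, Complete characterization of cyclic polynomials on polyballs, arXiv:2611.37886.
\bibitem{Sola} A. Sola, A note on Dirichlet-type spaces and cyclic vectors in the unit ball of $\CC^2$, Arch. Math. \textbf{104} (2015), 247--257.
\bibitem{VZ} D. Vavitsas and K. Zarvalis, Non-cyclicity and polynomials in Dirichlet-type spaces of the unit ball, arXiv:2405.03020.
\bibitem{Wongkew} R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, Pacific J. Math. \textbf{159} (1993), 177--184.
\end{thebibliography}
\end{document}
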